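\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcounter{num}[section]
\newcommand{\parag}{\medskip\noindent\stepcounter{num}\thesection.\arabic{num}.~}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sld}{\mathfrak{sl}(2)}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\G}{\Gamma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\title{Poisson traces outnumber Hochschild traces\\ on $\h\oplus\h^*/W$ in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\parag Let $\h$ be a Cartan subalgebra of a complex semisimple Lie algebra of rank $l$, and let $W$ be the Weyl group. The Poisson algebra $R=\C[\h\oplus\h^*]^W$ is quantized by the invariants $A_l(\C)^W$ of the Weyl algebra. Its trace group $HP_0(R)=R/\{R,R\}$ is finite dimensional \cite{BEG}, and it maps onto the associated graded space of $HH_0(A_l(\C)^W)$. Hence
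\begin{equation}\label{ineq}
\dim HP_0(R)\ \geq\ \dim HH_0(A_l(\C)^W).
\end{equation}
By \cite[Th\'eor\`eme 6.1]{AFLS}, the right-hand side is the number of conjugacy classes of $W$ without eigenvalue $1$. Alev's question asks when (\ref{ineq}) is an equality, that is, when every Poisson trace survives quantization.

\parag Alev and Foissy \cite{AF} obtained equality in types $A_2$, $B_2$ and $G_2$, and Butin \cite{Bu} obtained it in rank $3$. Etingof and Schedler then decided all the classical types. Equality holds in types $A_n$, $B_n$ and $C_n$ \cite{ES1,ES2}. In type $D_n$ it holds only for $n\leq 6$, by Schedler's appendix to \cite{ES2}. These results rely on symmetric powers, which have no counterpart for the exceptional groups. For the latter, \cite{EGPRS} reduces the question to a finite computation, which in type $E_8$ involves polynomials in $16$ variables of degree up to $224$. To our knowledge, the literature decides no exceptional Weyl group other than $G_2$.

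\parag We answer the question for the largest exceptional group.

\medskip
\noindent{\bf Theorem.} {\it In type $E_8$,
$$\dim HP_0(\h\oplus\h^*/W)\ \geq\ 31\ >\ 30\ =\ \dim HH_0(A_8(\C)^W).$$
More precisely, the Poincar\'e--Hilbert series of $HP_0(\h\oplus\h^*/W)$ is, coefficient by coefficient, at least
$$1+T^4+T^8+2T^{12}+3T^{16}+5T^{20}+7T^{24}+6T^{28}+5T^{32}.$$}

We do not determine the exact dimension, and we do not treat the types $F_4$, $E_6$ and $E_7$.

\parag Our starting point is the idea of \cite{AF}: the quadratic invariants form a copy of $\sld$, and only the trivial isotypic component of $R$ contributes to $HP_0(R)$. In each degree, characters give the dimension of this component and the number of brackets that fall into it. In type $E_8$ this count is far from sufficient. In degree $32$ the component has dimension $55$, and the basic invariant of degree $8$ alone supplies $59$ brackets.

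The work therefore consists in showing that many brackets are redundant. The Leibniz and Jacobi identities give linear relations between them, and we must prove that these relations are independent. For this we filter $R$ by the powers of the ideal generated by $\sld$. The leading terms of the relations are transvectants of binary forms, and we evaluate them on the fixed space of a subgroup of type $2A_2$, where the forms have very few monomials.

\parag Section 2 sets up the calculus of covariants. Section 3 gives the multiplicities we need, and Section 4 the explicit evaluations. Sections 5 and 6 bound the contributions of the invariants of degrees $8$ and $12$. Section 7 concludes.

\section{The method}

\parag {\bf Notation.} From now on $W$ has type $E_8$. The symbol $\doteq$ means equality up to a nonzero constant factor. We write $R_d$ for the component of degree $d$ of $R$; it is zero for odd $d$, since $-1\in W$. We write $V_n$ for the simple $\sld$-module of dimension $n+1$.

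Identify $\h^*$ with $\h$ by an invariant scalar product. To $(v_1,v_2)\in\h\oplus\h$ and an auxiliary variable $t=(x,y)$ we attach the vector $v(t)=xv_1+yv_2$. A homogeneous polynomial $f$ on $\h$ then gives a binary form $f(t)=f(v(t))$, whose coefficients are functions on $\h\oplus\h$. With $t'=(x',y')$, the Poisson bracket is
\begin{equation}\label{bracket}
\{f(t),g(t')\}=(xy'-yx')\,\bigl(\nabla f(t),\nabla g(t')\bigr).
\end{equation}
Let $q(v)=\frac12(v,v)$, and write $q(t)=q_0x^2+q_1xy+q_2y^2$. The $q_i$ span $R_2\cong\sld$. We abbreviate $\C[q_0,q_1,q_2]$ to $\C[q]$.

A {\it covariant} of order $n$ and degree $d$ is a binary form $F$ of degree $n$ in $t$, with coefficients in $R_d$, such that
\begin{equation}\label{action}
\{q_0,F\}=y\partial_xF,\qquad \{q_1,F\}=(y\partial_y-x\partial_x)F,\qquad \{q_2,F\}=-x\partial_yF.
\end{equation}
These covariants form a space $\Cov_n(d)\cong\mathrm{Hom}_{\sld}(V_n,R_d)$. For example, $f(t)$ is a covariant if $f$ is $W$-invariant.

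Since $\{R_2,R\}$ is the sum of the nontrivial isotypic components of $R$, we have, as in \cite{AF},
\begin{equation}\label{HP}
HP_0(R)_d=\Cov_0(d)\big/\bigl(\Cov_0(d)\cap\{R,R\}\bigr).
\end{equation}

\parag Put $\Omega=\partial_x\partial_{y'}-\partial_y\partial_{x'}$. For covariants $F,G$ of orders $m,n$ and for $0\le r\le\min(m,n)$, the forms
$$(F,G)_r=\Omega^r\bigl(F(t)G(t')\bigr)\big|_{t'=t},\qquad \{F,G\}_r=\Omega^r\{F(t),G(t')\}\big|_{t'=t}$$
are covariants of order $m+n-2r$. When $m=n$ we write $\langle F,G\rangle=\{F,G\}_n$, which has order $0$.

All our evaluations use the following formula, where $a^{\underline i}=a(a-1)\cdots(a-i+1)$:
\begin{equation}\label{mono}
(x^ay^b,x^cy^d)_r=\sum_{i=0}^r(-1)^i\binom ri\,a^{\underline{r-i}}\,b^{\underline i}\,c^{\underline i}\,d^{\underline{r-i}}\ x^{a+c-r}y^{b+d-r}.
\end{equation}
In computing $\{F,G\}_r$ from (\ref{bracket}) with $r\geq1$, we may drop the factor $xy'-yx'$ and replace $\Omega^r$ by $\Omega^{r-1}$. This changes the result by a nonzero constant.

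The basic invariant of degree $8$ gives a covariant $A\in\Cov_8(8)$, which is normalized in 4.1. We set
$$\G_{14}=\{A,A\}_1,\qquad \G_{10}=\{A,A\}_3,\qquad \G_6=\{A,A\}_5,\qquad \G_2=\{A,A\}_7,$$
so that $\G_n\in\Cov_n(14)$. Let $\cA$ be the Poisson subalgebra generated by the coefficients of $q$ and $A$. Finally, define
$$\rho:\Cov_8(d-6)\longrightarrow\Cov_0(d),\qquad \rho(\psi)=\langle A,\psi\rangle .$$

\begin{lemma}\label{rules}
Let $F,H,U$ be covariants, where $U$ has coefficients in $\C[q]$.
\begin{enumerate}
\item[i)] $\langle (U,F)_r,H\rangle\doteq\langle F,(U,H)_{r'}\rangle$, the indices being chosen so that the orders match.
\item[ii)] If $H$ has order $n\in\{2,6,10,14\}$, then $\langle\G_n,H\rangle\doteq\rho(\{A,H\}_{n/2})$.
\item[iii)] If $F$ has coefficients in $\cA$ and $H$ has the same order, then $\langle F,H\rangle$ lies in the image of $\rho$.
\end{enumerate}
\end{lemma}

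\pf We use the identities
\begin{equation}\label{LJ}
\{fg,h\}=\{f,gh\}+\{g,fh\},\qquad \{\{f,g\},h\}=\{f,\{g,h\}\}-\{g,\{f,h\}\},
\end{equation}
and the fact that an invariant trilinear form on three simple $\sld$-modules is unique up to a scalar.

For $i)$, contract the first identity with this form. The term with $U$ alone in the first argument is an invariant lying in $\{R_2,R\}$, so it is zero. For $ii)$, contract the second identity. The form on $V_8\otimes V_8\otimes V_n$ is alternating in its first two arguments, so the two terms on the right contribute equally. For $iii)$, the identities (\ref{LJ}) show that $\{\cA,R\}$ is spanned by $\{R_2,R\}$ and the brackets with the coefficients of $A$. It remains to take invariants. $\Box$

\parag Let $I$ be the ideal of $R$ generated by $q_0,q_1,q_2$, and put $\Rb=R/I$. The $q_i$ form a regular sequence in $\C[\h\oplus\h]$, hence in its direct summand $R$. So $R$ is a free $\C[q]$-module, and
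$$\mathrm{gr}_IR=\C[q]\otimes\Rb .$$
A nonzero covariant has {\it level} $j$ if its coefficients lie in $I^j$ but not all in $I^{j+1}$. Its image in $I^j/I^{j+1}$ is its {\it leading term}.

For $f\in I^j$ we have $\{A,f\}\in I^{j-1}$, and the class of $\{A,f\}$ modulo $I^j$ is $\sum_i\{A,q_i\}\,\partial f/\partial q_i$. Suppose that $(q^j,H)_r$ has order $n$. Take the class of $\{A,(q^j,H)_r\}_{n/2}$ in $I^{j-1}/I^j$ and specialize it at $q(t)=x^2$. By (\ref{action}), the result is $-j\Theta$, where
\begin{equation}\label{theta}
\begin{split}
\Theta={}&\bigl(y\partial_xA,\,(x^{2j},H)_r\bigr)_{n/2}
+\bigl((y\partial_y-x\partial_x)A,\,(x^{2j-1}y,H)_r\bigr)_{n/2}\\
&-\bigl(x\partial_yA,\,(x^{2j-2}y^2,H)_r\bigr)_{n/2}.
\end{split}
\end{equation}
Here $A$ and $H$ are read in $\Rb$. Thus $\Theta$ can be evaluated at any point of $\h\oplus\h$ where the $q_i$ vanish.

\section{The character of the algebra of invariants}

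\parag For $w\in W$, write $\det(1-Tw)^{-1}=\sum_i h_i(w)T^i$, the determinant being taken on $\h$. Molien's formula gives
\begin{equation}\label{molien}
\dim\Cov_{a-b}(a+b)=\frac1{|W|}\sum_{w\in W}\bigl(h_a(w)h_b(w)-h_{a+1}(w)h_{b-1}(w)\bigr).
\end{equation}
For even $a+b$ the summand is unchanged by $w\mapsto -w$. We may therefore average over the $348\,364\,800$ pairs $\{w,-w\}$.

The table below groups the conjugacy classes of $W$ \cite{Ca}. It gives the number of pairs having a member with a given characteristic polynomial. A symbol such as $1^5.2.3$ stands for the product of cyclotomic polynomials $\Phi_1^5\Phi_2\Phi_3$.
{\small
$$\begin{array}{lr|lr|lr|lr}
1^8&1&1^7.2&120&1^6.2^2&3780&1^6.3&2240\\
1^5.2^3&37800&1^5.2.3&80640&1^5.2.4&45360&1^4.2^4&58275\\
1^4.2^2.3&604800&1^4.3^2&268800&1^4.2^2.4&907200&1^4.5&580608\\
1^4.2^2.6&100800&1^4.4^2&37800&1^3.2^3.3&1209600&1^3.2^3.4&1436400\\
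1^3.2.3^2&1612800&1^3.2.3.4&3628800&1^3.2.5&5806080&1^3.2.4^2&453600\\
1^3.2.3.6&4838400&1^3.2.8&1814400&1^3.2.4.6&1209600&1^2.2^2.3^2&2419200\\
1^2.2^2.3.4&7257600&1^2.2^2.5&8709120&1^2.2^2.4^2&3061800&1^2.2^2.3.6&9676800\\
1^2.2^2.8&5443200&1^2.3.5&11612160&1^2.3.4^2&1209600&1^2.7&24883200\\
1^2.4.8&5443200&1^2.3.12&4838400&1^2.9&6451200&1^2.3.6^2&806400\\
1^2.3^3&89600&1.2.3.5&11612160&1.2.4.5&17418240&1.2.7&24883200\\
1.2.3.8&14515200&1.2.3.4.6&4838400&1.2.4.8&27216000&1.2.3.12&14515200\\
1.2.9&19353600&1.2.3^2.6&2419200&1.2.3^3&268800&1.2.4.12&14515200\\
1.2.4^3&453600&3^4&4480&4^4&7560&5^2&1161216\\
8^2&1814400&12^2&1209600&15&23224320&20&17418240\\
24&14515200&3.9&12902400&3^2.12&2419200&3^2.6^2&201600\\
4^2.12&4838400&&&&&&
\end{array}$$}

\parag Multiplication by $q(t)$ embeds $\Cov_{10}(d-2)$ in $\Cov_{12}(d)$. We put
$$\cQ(d)=\Cov_{12}(d)\big/\,q\,\Cov_{10}(d-2).$$

\begin{prop}\label{char}
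\begin{enumerate}
\item[i)] The nonzero components of $\Rb$ of degree at most $16$ are
$$\Rb_0=V_0,\qquad \Rb_8=V_8,\qquad \Rb_{12}=V_{12}\oplus V_0,\qquad \Rb_{14}=V_{14}\oplus V_6,$$
$$\Rb_{16}=V_{16}\oplus V_{12}\oplus V_8\oplus V_4\oplus V_0.$$
\item[ii)] Neither $V_{14}$ nor $V_{16}$ occurs in $\Rb_{18}$, and $V_{14}$ occurs once in $\Rb_{20}$.
\item[iii)] $\Cov_0(d)=0$ for $d=2,6,10,14,18,22$.
\item[iv)] The following dimensions hold:
$$\begin{array}{c|ccccccccc}
d&0&4&8&12&16&20&24&28&32\\ \hline
\dim\Cov_0(d)&1&1&1&2&4&7&15&28&55\\
\dim\Cov_8(d-6)&0&0&0&0&1&2&7&22&59\\
\dim\cQ(d-10)&0&0&0&0&0&0&1&4&10
\end{array}$$
\end{enumerate}
\end{prop}

\pf These are values of the finite sum (\ref{molien}), taken over the table of 3.1. For instance, the sum over pairs for $a=b=14$ is $9\,754\,214\,400=28\times348\,364\,800$. For $i)$ and $ii)$, note that by freeness the bigraded series of $\Rb$ is that of $R$ multiplied by $(1-T_1^2)(1-T_1T_2)(1-T_2^2)$. For $iii)$ the case $d=22$ suffices, because multiplication by $q_1^2-4q_0q_2$ is injective. $\Box$

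\medskip
Let $B\in\Cov_{12}(12)$ come from the basic invariant of degree $12$, normalized in 4.1. Choose $B_0\in\Cov_0(12)$ with nonzero image in $\Rb$, and put
$$D=\{A,B_0\}\in\Cov_8(18).$$
By Proposition \ref{char} $i)$, there are scalars $\kappa,\kappa_0$ such that
\begin{equation}\label{kappa}
\G_{10}\equiv\kappa\,(q,B)_2,\qquad \G_2\equiv\kappa_0\,qB_0
\end{equation}
modulo the $\C[q]$-module generated by $1$ and the coefficients of $A$. In particular, $\G_{10}$ and $\G_2$ have coefficients in $I$. The terms omitted in (\ref{kappa}) lie in $I^3$.

\section{Computations on the fixed space of $2A_2$}

\parag Take a subsystem $4A_2$ of $E_8$, and let $\mathfrak k\subset\h$ be the sum of the first two of its four planes. This is the fixed space of the Weyl group of the other two. The gradient of an invariant is tangent to a fixed space, so the restriction $R\to\C[\mathfrak k\oplus\mathfrak k]$ is a Poisson morphism.

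Choose coordinates $z,\bar z,w,\bar w$ on $\mathfrak k$, where the bars do not denote conjugation, such that $q=z\bar z+w\bar w$. Then
$$(\nabla f,\nabla g)=f_zg_{\bar z}+f_{\bar z}g_z+f_wg_{\bar w}+f_{\bar w}g_w .$$
We can arrange that, up to a common factor, the nonzero restrictions of the roots are the following, where $\zeta$ and $\xi$ run over the sixth roots of unity:
\begin{itemize}
\item $\sqrt{-3}\,(\zeta z-\zeta^{-1}\bar z)$ and $\sqrt{-3}\,(\xi w-\xi^{-1}\bar w)$, once each;
\item $\zeta z+\zeta^{-1}\bar z$ and $\xi w+\xi^{-1}\bar w$, nine times each;
\item $\zeta z+\zeta^{-1}\bar z+\xi w+\xi^{-1}\bar w$, three times each.
\end{itemize}
With this scaling of the roots $\alpha$, we take $A=a(t)$ and $B=b(t)$, where
$$a=\frac1{864}\Bigl(\sum_\alpha\alpha^8-45360\,q^4\Bigr),\qquad b=\frac1{4536}\sum_\alpha\alpha^{12}.$$
Put $u=z\bar z$, $s=w\bar w$, $\sigma=z^6+\bar z^6$ and $\tau=w^6+\bar w^6$. On $\mathfrak k$, expansion gives
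\begin{align*}
a&=-70\,us(u^2+s^2)+(7s-3u)\sigma+(7u-3s)\tau,\\
b&\equiv z^{12}+\bar z^{12}+w^{12}+\bar w^{12}+22\,\sigma\tau-220\,u^3(\sigma-\tau)+1364\,u^6 \pmod q .
\end{align*}
Moreover $\G_{14}\doteq c(t)$, where $c=\frac12(\nabla a,\nabla a)$ restricts to
$$c=u\,a_u^2+6\sigma\,a_ua_\sigma+36u^5a_\sigma^2+s\,a_s^2+6\tau\,a_sa_\tau+36s^5a_\tau^2 .$$

\parag Give $z,w$ the {\it weight} $1$ and $\bar z,\bar w$ the weight $-1$. Weights add under products and brackets, and $q$ has weight $0$. The parts of highest weight of $a,b,c$ have weights $6,12,12$. They are
\begin{align*}
a^+&=\bar z\,(7zw^6-3z^7)+\bar w\,(7z^6w-3w^7),\\
b^+&=z^{12}+22z^6w^6+w^{12},\\
c^+&=7z\bar z\,(9z^{12}+18z^6w^6-11w^{12})+7w\bar w\,(9w^{12}+18z^6w^6-11z^{12}).
\end{align*}
A point of $\mathfrak k\oplus\mathfrak k$ is given by expressing $z,w,\bar z,\bar w$ as linear forms in $(x,y)$. We use two families:
$$P_\nu:\ (z,w,\bar z,\bar w)=(\nu x,\ \nu y,\ y/\nu,\ -x/\nu),\qquad
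Q_{\lambda,\mu}:\ (z,w,\bar z,\bar w)=(x,\ y,\ \lambda y,\ \mu x).$$
The ideal $I$ vanishes at $P_\nu$, and $P_1=Q_{1,-1}$. We abbreviate
$$\ell=\nu^6,\quad \epsilon=\ell-\ell^{-1},\quad \eta=\ell+\ell^{-1},\quad X=x^6,\quad Y=y^6,\quad M=x^3y^3 .$$
Primes indicate the same expressions in $t'$.

At $P_\nu$ we find
\begin{equation}\label{Aval}
A=140\,x^4y^4-10\,\epsilon\,(x^7y-xy^7).
\end{equation}
At the same point, $(\nabla a(t),\nabla a(t'))$ is the sum of
$$140\,\eta\,yx'\bigl(8MX'+8YM'-112MY'-112XM'+\epsilon(XX'-YY')\bigr)$$
and the expression obtained from it by exchanging $t$ and $t'$. Applying $\Omega^0$ and $\Omega^4$ gives
\begin{equation}\label{Gval}
\G_{14}\doteq\eta\bigl(\epsilon(x^{13}y-xy^{13})-104(x^{10}y^4+x^4y^{10})\bigr),\qquad \G_6\doteq\eta\,(x^6+y^6).
\end{equation}

\begin{lemma}\label{low}
\begin{enumerate}
\item[i)] The images in $\Rb$ of $\G_{14}$, $\G_6$ and $(A,A)_r$, for $r=0,2,4,6,8$, are nonzero. Hence every element of $R$ of degree at most $16$ lies in the algebra generated by $\cA$, $B_0$ and the coefficients of $B$.
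\item[ii)] The covariants $(A,\G_{14})_5$ and $(A,\G_6)_1$, of order $12$, are linearly independent modulo $I$.
\item[iii)] $\kappa\neq0$. Hence $(q,B)_2$ has coefficients in $\cA$.
\item[iv)] At $P_\nu$, the term of $D$ of highest degree in $\nu$ is $\doteq\ell^3(x^7y-xy^7)$.
\end{enumerate}
\end{lemma}

\pf $i)$ For $\G_{14}$ and $\G_6$, use (\ref{Gval}). The case $r=0$ is clear. For even $r>0$, consider the coefficient of $\ell^2x^{8-r}y^{8-r}$ in $(A,A)_r$ at $P_\nu$. By (\ref{mono}) and (\ref{Aval}) it is $\doteq(8-r)^2-r$, which is not zero. The second assertion follows from Proposition \ref{char} $i)$.

$ii)$ By (\ref{mono}), the coefficient of $(x^7y,xy^{13})_5$ is $7^{\underline4}\,13^{\underline4}\,(27-5)\neq0$. So the first covariant has degree $3$ in $\ell$ at $P_\nu$. The second is nonzero and has degree $2$.

$iii)$ At $Q_{1,0}$, the form $(\nabla a^+(t),\nabla a^+(t'))$ is the sum of
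$$y(7y^6-21x^6)(7x'y'^6-3x'^7)+42xy^6(7x'^6y'-3y'^7)$$
and the expression obtained by exchanging $t$ and $t'$. On the diagonal, $\Omega^2$ sends the displayed form to $84672\,x^5y^5$, and $\Omega^6$ sends it to $-1764\cdot720^2\,xy$. Thus $\G_{10}$ and $\G_2$ have nonzero parts of weight $12$. The terms omitted in (\ref{kappa}) have weight at most $6$. Therefore $\kappa\neq0$, and $B_0$ has a nonzero part of weight $12$.

$iv)$ That part of $B_0$ is an $\sld$-invariant of degree $12$ in the two linear forms $z,w$ alone. It is thus $\doteq\delta^6$, where $\delta$ is their determinant. By (\ref{bracket}),
$$\{a^+(t),\delta\}=\pm\,(w\,a^+_{\bar z}-z\,a^+_{\bar w})(t)=\pm10\,\bigl(zw^7-z^7w\bigr)(t).$$
So the part of $D$ of weight $18$ is $\doteq\delta^5(z^7w-zw^7)(t)$. $\Box$

\parag We also need some double brackets of degree $20$.

\begin{lemma}\label{double}
\begin{enumerate}
\item[i)] The covariants $K=\{A,\G_{10}\}_3$ and $K'=\{A,\G_{14}\}_5$, of order $12$, are linearly independent modulo $I$.
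\item[ii)] The covariant $L=\{A,\G_{10}\}_2$, of order $14$, is nonzero modulo $I$.
\item[iii)] Some linear combination $L'$ of $L$ and $\{A,\G_{14}\}_4$ has level $1$. Its leading term is $qE$, where $E$ is a nonzero covariant of order $12$ in $\Rb_{18}$.
\end{enumerate}
\end{lemma}

\pf By (\ref{kappa}) and Lemma \ref{low} $iii)$, we may replace $\G_{10}$ by $(q,B)_2$ when computing $K$ and $L$ modulo $I$ or in weight $18$.

$i)$ We evaluate at $P_1$. There $A\doteq x^4y^4$ and $B\doteq3X^2+176XY+3Y^2$. By (\ref{action}),
$$\{A(t),(q,B)_2(t')\}\doteq x^5y^3\,(\partial_x^2B)(t')-x^3y^5\,(\partial_y^2B)(t').$$
Applying $\Omega^3$ gives
$$K\doteq9(X^2+Y^2)+448XY.$$

Put $J=X+Y$. At $P_1$ the partial derivatives of $c/56$ are
$$1670M^2\mp1040MJ+2J^2\quad\text{with respect to $u$ and $s$},$$
$$xy\,(-260M\pm5J)\quad\text{with respect to $\sigma$ and $\tau$}.$$
Hence $(\nabla a(t),\nabla c(t'))$ is, up to a nonzero constant, the sum of
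$$yx'\bigl(14M(X'^2+852X'Y'+16Y'^2)+52(14X-Y)M'(2X'+5Y')\bigr)$$
and its image under $x\leftrightarrow y$, $x'\leftrightarrow y'$. Applying $\Omega^4$ gives
$$K'\doteq577(X^2+Y^2)-23856XY.$$
The two values are not proportional.

$ii)$ and $iii)$ We evaluate the parts of weight $18$ at $Q_{\lambda,\mu}$ and keep the coefficient of $x^{10}y^4$. The terms of $\{a^+(t),(q,b^+)_2(t')\}$ that contribute to it are $528$ times
$$(45\lambda+70\mu)\,x^8x'^4y'^6-(126\lambda+306\mu)\,x^7yx'^5y'^5+175\lambda\,x^6y^2x'^6y'^4+(21\lambda-14\mu)\,x^2y^6x'^{10}.$$
Those of $(\nabla a^+(t),\nabla c^+(t'))$ are $7$ times
\begin{multline*}
-(378\lambda+198\mu)\,x^7x'^6y'^7+(378\lambda+1638\mu)\,x^6yx'^7y'^6\\
+(357\lambda-693\mu)\,xy^6x'^{12}y'+(63\lambda+33\mu)\,y^7x'^{13}.
\end{multline*}
Apply $\Omega^2$ to the first form and $\Omega^3$ to the second. The required coefficients of $L$ and $\{A,\G_{14}\}_4$ are respectively
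$$\doteq103\lambda-167\mu\qquad\text{and}\qquad\doteq193\lambda-152\mu .$$
The first does not vanish at $(\lambda,\mu)=(1,-1)$. So $L$ has a nonzero term in $\ell^3$ at $P_\nu$, which proves $ii)$.

As $V_{14}$ occurs only once in $\Rb_{20}$, there is a scalar $\gamma$ such that $L'=\{A,\G_{14}\}_4-\gamma L$ has coefficients in $I$. The two linear forms above are independent, so $L'$ has a nonzero part of weight $18$. By Lemma \ref{low} $i)$, the elements of $R_{16}$ have weight at most $12$, and hence so do those of $I^2\cap R_{20}$. Therefore $L'$ has level $1$. Its leading term is a covariant of order $14$ in $V_2\otimes\Rb_{18}$, and Proposition \ref{char} $ii)$ shows that it has the form $qE$. $\Box$

\parag {\bf Remark.} The displayed formulas can be tested against three constraints that were not used to obtain them.
\begin{enumerate}
\item[a)] $\G_{10}$ must vanish at $P_\nu$. Indeed, $\Omega^2$ kills the form displayed after (\ref{Aval}), since $8\cdot504=112\cdot36$.
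\item[b)] $V_{16}$ occurs once in $\Rb_{20}$, so $(A,B)_2$ and $\{A,\G_{14}\}_3$ must be proportional at $P_1$. Both are $\doteq x^2y^2(X^2-16XY+Y^2)$.
\item[c)] The Jacobi identity forces $\{A,\G_{10}\}_0$ and $\{A,\G_{14}\}_2$ to be proportional. Applying $\Omega^0$ and $\Omega^1$ to the last two long forms of 4.3 gives $\doteq23\lambda-50\mu$ in both cases.
\end{enumerate}

\section{Brackets with the invariant of degree $8$}

\parag In this section we prove:

\begin{prop}\label{kernel}
The kernel of $\rho$ has dimension at least $2$ on $\Cov_8(22)$, and at least $10$ on $\Cov_8(26)$.
\end{prop}

We construct two families of elements of the kernel, and separate them by their levels.

\parag {\bf First family.} Let $A_0,\dots,A_8$ be the coefficients of $A$. We view a covariant of order $8$ as a family $(\psi^i)$ that transforms dually to $(A_i)$. Up to one global constant, $\rho(\psi)=\sum_i\{A_i,\psi^i\}$.

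Let $(U^{ijk})$ be an invariant element of $S^e(V_2)\otimes(V_8^*)^{\otimes3}$. Its entries are polynomials of degree $e$ in $q_0,q_1,q_2$. As in Lemma \ref{rules},
$$\sum_{i,j,k}\{A_iA_jA_k,\,U^{ijk}\}=0,\qquad \sum_{i,j,k}\bigl\{A_i\{A_j,A_k\},\,U^{ijk}\bigr\}=0.$$
Expanding these relations by (\ref{LJ}), we find the following elements of the kernel of $\rho$:
\begin{align}
\psi^i&=\sum_{j,k}U^{ijk}A_jA_k&&\text{for $U$ symmetric},\label{sym}\\
\psi^i&=\sum_{j,k}\bigl(3\,U^{ijk}\{A_j,A_k\}+2\,\{A_j,U^{ijk}\}A_k\bigr)&&\text{for $U$ alternating}.\label{alt}
\end{align}
To count the tensors $U$, recall that $S^e(V_2)=V_{2e}\oplus V_{2e-4}\oplus\cdots$. The module $S^3V_8$ contains $V_6$ and $V_{10}$, and $\Lambda^3V_8$ contains $V_8$ and $V_{12}$. We obtain:
\begin{itemize}
\item in degree $22$, one element (\ref{sym}) with $e=3$ and one element (\ref{alt}) with $e=4$;
\item in degree $26$, two elements (\ref{sym}) with $e=5$ and two elements (\ref{alt}) with $e=6$. These four have coefficients in $I^5$.
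\end{itemize}

We check that these elements are independent. By Lemma \ref{low} $i)$, the $\C[q]$-module generated by $R_{\leq16}$ has a basis consisting of $1$, $B_0$, the coefficients of $A$, $B$, $\G_{14}$, $\G_6$, and the products $A_jA_k$ with $j\leq k$. So an element (\ref{sym}) determines its tensor $U$, and has no component along $\G_{14}$.

In (\ref{alt}), the second term has no component along $\G_{14}$ either. The component of the first term is the image of $U$ under the natural map $\Lambda^3V_8\to V_8\otimes V_{14}$. View $\Lambda^3V_8$ as the space of alternating forms of degree $8$ in each of three binary variables. A form in the kernel of this map vanishes to order $3$ on one diagonal, hence on all three. It is then the cube of the Vandermonde product times a symmetric form of degree $2$ in each variable. The kernel is thus $S^3V_2=V_6\oplus V_2$, which has no constituent in common with $S^e(V_2)$ for even $e$. Hence the component along $\G_{14}$ of an element (\ref{alt}) determines $U$.

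This proves independence, and with it the first assertion of Proposition \ref{kernel}.

\parag {\bf Second family.} Consider the six data $(j,H,r,n)$ in the table below. In each case $\chi=(q^j,H)_r$ lies in $\Cov_n(20)$.
$$\begin{array}{c|c|c|c||c|c}
j&H&r&n&H\text{ at }P_\nu&\Theta\text{ at }P_\nu\\ \hline
1&D&0&10&\ell^3(x^7y-xy^7)&\ell^4\,x^4y^4\\ \hline
2&(A,A)_6&3&2&\ell^2\,x^2y^2&\ell^3(x^8+7x^2y^6)\\
2&(A,A)_6&1&6&\ell^2\,x^2y^2&\ell^3(4x^8+13x^2y^6)\\ \hline
3&\G_{14}&5&10&\ell^2(x^{13}y-xy^{13})&\ell^3\,x^3y^5\\
3&\G_6&1&10&\ell\,(x^6+y^6)&\ell^2(301x^6y^2+25y^8)\\
3&\G_6&5&2&\ell\,(x^6+y^6)&\ell^2(7x^6y^2+3y^8)
\end{array}$$
The last two columns show the terms of highest degree in $\nu$, up to nonzero constants. The fifth column comes from (\ref{Aval}), (\ref{Gval}) and Lemma \ref{low}. The sixth is computed from (\ref{theta}) and (\ref{mono}), by substituting $x^7y-xy^7$ for $A$ and the fifth column for $H$. In rows $2$ to $6$, the three inner transvectants of (\ref{theta}) are proportional to
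$$(0,\ x^2,\ 0),\qquad (2x^5y,\ x^4y^2,\ 0),\qquad (27x^2y^8,\ 2xy^9,\ -y^{10}),$$
$$(6x^5y^5,\ 5x^4y^6-x^{10},\ 4x^3y^7-2x^9y),\qquad (6xy,\ y^2,\ 0).$$

\begin{lemma}\label{correct}
In each of the six cases there is $\psi'\in\Cov_8(26)$, with coefficients in $I^j$, such that $\{A,\chi\}_{n/2}-\psi'$ lies in the kernel of $\rho$.
\end{lemma}

\pf Let $N$ be the transvectant of $q^j$ and $\G_n$ that has the same order as $H$. By Lemma \ref{rules},
$$\rho(\{A,\chi\}_{n/2})\doteq\langle\G_n,(q^j,H)_r\rangle\doteq\langle H,N\rangle .$$
It suffices to write $\langle H,N\rangle=\rho(\psi')$ with $\psi'$ in $I^j$.

Suppose $j=3$. Then $n\in\{2,10\}$, so $\G_n$ lies in $I$ and $N$ lies in $I^4$. Here $H=\G_m$ with $m\in\{6,14\}$. Lemma \ref{rules} $ii)$ gives $\psi'\doteq\{A,N\}_{m/2}$, which lies in $I^3$.

Suppose $j=2$. Then $N$ lies in $I^2$. The first identity of (\ref{LJ}) shows that we may take for $\psi'$ a multiple of $(A,N)_2$.

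Suppose $j=1$. Then $N\in\Cov_8(16)$ lies in $I$, and the Jacobi identity gives
$$\langle D,N\rangle=\langle A,\{B_0,N\}\rangle-\{B_0,\langle A,N\rangle\}.$$
Now $\langle A,N\rangle$ belongs to $\Cov_0(22)$, which is zero. So we may take $\psi'=\{B_0,N\}$. This lies in $I$ because $B_0$ commutes with the $q_i$. $\Box$

\parag {\bf End of the proof of Proposition \ref{kernel}.} An element of the second family lies in $I^{j-1}$, and its class modulo $I^j$ specializes to $-j\Theta$. For each fixed $j$, the last column of the table shows that these classes are linearly independent. For $j=3$, one first compares the terms in $\ell^3$, and then those in $\ell^2$.

We thus have one, two and three elements with independent leading terms, at the levels $0$, $1$ and $2$ respectively. The first family gives four independent elements in $I^5$. A linear relation among these ten elements can be reduced successively modulo $I$, $I^2$ and $I^3$, which shows that it is trivial. $\Box$

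\section{Brackets with the invariant of degree $12$}

\parag Consider the map
$$\beta:\Cov_{12}(d-10)\longrightarrow\Cov_0(d)/\mathrm{Im}\,\rho,\qquad \psi\longmapsto\langle B,\psi\rangle .$$

\begin{prop}\label{beta}
The map $\beta$ is zero for $d\leq20$. Its rank is at most $1$, $2$ and $1$ for $d=24$, $28$ and $32$ respectively.
\end{prop}

\pf For $\chi$ of order $10$ we have $\langle B,q\chi\rangle\doteq\langle(q,B)_2,\chi\rangle$. This lies in $\mathrm{Im}\,\rho$ by Lemmas \ref{rules} $iii)$ and \ref{low} $iii)$. So $\beta$ factors through $\cQ(d-10)$, and Proposition \ref{char} settles the cases $d\leq24$.

By Lemma \ref{rules} $iii)$, $\beta$ also kills every $\psi$ with coefficients in $\cA$. Since $\dim\cQ(18)=4$ and $\dim\cQ(22)=10$, it remains to find two such covariants that are independent in $\cQ(18)$, and nine that are independent in $\cQ(22)$. We take the following ones, arranged by level:
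$$\begin{array}{c|l|l}
\text{level}&\text{degree }18&\text{degree }22\\ \hline
0&&(A,\G_{14})_5,\quad (A,\G_6)_1\\
1&(q,(A,A)_2)_1&(q,K)_1,\quad (q,K')_1,\quad (q,L)_2\\
2&(q^2,\G_{14})_3&(q,L')_2\\
3&&(q^3,(A,A)_2)_3,\quad (q^3,A^2)_5\\
4&&(q^4,\G_{14})_5
\end{array}$$

For a covariant of order $12$ with coefficients in $\C[q]\otimes\Rb$, specialize at $q(t)=xy$ and let $\phi\in\Rb$ be the coefficient of $x^{12}$. The leading term of any element of $q\,\Cov_{10}$ is divisible by $q(t)$, so $\phi$ vanishes on it. It is therefore enough to show, for each level, that $\phi$ takes linearly independent values on the leading terms of the listed covariants.

Let $H$ have order $12+2e$, with $0\leq e\leq j\leq4$. When we compute $\phi\bigl((q^j,H)_{j+e}\bigr)$ by (\ref{mono}), only the term $i=j$ survives. The value is thus a nonzero multiple of the coefficient of $x^{12+e}y^e$ in $H$. These coefficients are linearly independent in $\Rb$ whenever the covariants $H$ are, since they then lie in independent simple submodules.

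All the listed covariants except $(q,L')_2$ have this form. The required independence is given by Lemma \ref{low} $i)$, $ii)$ and Lemma \ref{double} $i)$, $ii)$. Finally, by Lemma \ref{double} $iii)$, the class of $(q,L')_2$ modulo $I^3$ specializes to $-2\,\partial_x\partial_y(xyE)$. So its value under $\phi$ is $-26$ times the coefficient of $x^{12}$ in $E$, which is not zero. $\Box$

\section{Proof of the theorem}

\parag Let $d\leq32$ be a multiple of $4$. The degree $d$ part of $\{R,R\}$ is spanned by brackets $\{f,g\}$ of homogeneous elements with $\deg f+\deg g=d+2$. We may assume $\deg f\leq\deg g$. Since all degrees are even, this forces $\deg f\leq16$.

By Lemma \ref{low} $i)$ and the first identity of (\ref{LJ}), we may further assume that $f$ lies in $\cA$, or is a coefficient of $B$, or equals $B_0$. Take invariants and apply Lemma \ref{rules} $iii)$. We get
$$\Cov_0(d)\cap\{R,R\}=\mathrm{Im}\,\rho+\langle B,\Cov_{12}(d-10)\rangle+\{B_0,\Cov_0(d-10)\}.$$
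The last term vanishes by Proposition \ref{char} $iii)$. By (\ref{HP}),
$$\dim HP_0(R)_d=\dim\Cov_0(d)-\mathrm{rk}\,\rho-\mathrm{rk}\,\beta .$$
Propositions \ref{char}, \ref{kernel} and \ref{beta} now give
$$\begin{array}{l|ccccccccc}
d&0&4&8&12&16&20&24&28&32\\ \hline
\dim\Cov_0(d)&1&1&1&2&4&7&15&28&55\\
\mathrm{rk}\,\rho\ \text{ at most}&0&0&0&0&1&2&7&20&49\\
\mathrm{rk}\,\beta\ \text{ at most}&0&0&0&0&0&0&1&2&1\\ \hline
\dim HP_0(R)_d\ \text{ at least}&1&1&1&2&3&5&7&6&5
\end{array}$$
The last row adds up to $31$. On the other hand, $W$ has $30$ conjugacy classes without eigenvalue $1$ \cite{Ca}. Hence $\dim HH_0(A_8(\C)^W)=30$ by \cite{AFLS}. $\Box$

\parag {\bf Remarks.}
\begin{enumerate}
\item[i)] Both sides of (\ref{ineq}) are multiplicative under products of Weyl groups. The right-hand side is never zero, because a Coxeter element has no eigenvalue $1$. So (\ref{ineq}) is strict for every semisimple Lie algebra with a simple factor of type $E_8$.
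\item[ii)] The theorem implies that some homogeneous Poisson trace of degree at most $32$ is not the leading term of any trace of $A_8(\C)^W$. As the proof is a dimension count, it does not single out this trace.
\end{enumerate}

\end{document}
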